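# The clique removal lemma at and below the minimum degree threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox and Wigderson proved that the $K_r$ removal lemma has linear bounds for graphs of minimum degree at least $\gamma n$ when $\gamma>\frac{2r-5}{2r-3}$, and super-polynomial bounds when $\gamma<\frac{2r-5}{2r-3}$. We settle the critical case: at $\gamma=\frac{2r-5}{2r-3}$ the optimal dependence is $\delta=\Theta(\varepsilon^2)$. We show that the critical window has width $\Theta(\varepsilon)$ and sharpen the bounds on both sides of it. For every smaller $\gamma$, we show that the problem is quantitatively equivalent to the unrestricted $K_s$ removal lemma for an explicit $s=s(r,\gamma)$.

## 1. Introduction

For a graph $G$, let $\kappa_r(G)$ be the number of copies of $K_r$. Let $\nu_r(G)$ be the largest number of edge-disjoint copies, and let $\tau_r(G)$ be the least number of edges whose deletion destroys all copies. Then $\nu_r\le\tau_r\le\binom r2\nu_r$. Writing $n=|V(G)|$ and $d_{\min}$ for minimum degree, define
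$$
\delta_r(\varepsilon;\gamma)=\inf\{\kappa_r(G)/n^r:\ d_{\min}(G)\ge\gamma n,\ \tau_r(G)>\varepsilon n^2\},
$$
with $\inf\emptyset=1$. This is the function $\delta(\varepsilon,K_r;\gamma)$ of [5]. It is nondecreasing in both arguments. The unrestricted removal function is $\delta_r(\varepsilon)=\delta_r(\varepsilon;0)$.

### Previous results

Fox [4] proved that $1/\delta_r(\varepsilon)$ is at most a tower of twos of height $O_r(\log(1/\varepsilon))$. In the other direction, Ruzsa and Szemerédi [9] and Alon [1] showed that, for $r\ge3$ and small $\varepsilon$,
$$
\delta_r(\varepsilon)\le \exp\big(-c_r\log^2(1/\varepsilon)\big). \tag{1}
$$

Put $\gamma_r=\frac{2r-5}{2r-3}$. The main theorems of Fox and Wigderson [5, Theorems 1.2 and 3.1] state that, for $\alpha>0$,
$$
\delta_r(\varepsilon;\gamma_r+\alpha)\ge c_r\alpha\varepsilon,
\qquad
\delta_r(\varepsilon;\gamma_r-\alpha)\le \alpha^3\,\delta_3(C_r\varepsilon/\alpha^2), \tag{2}
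$$
the second when $\varepsilon/\alpha^2$ is small. Gishboliner, Jin and Sudakov [6] then found the corresponding linear threshold for all 3-chromatic graphs, and the polynomial threshold for odd cycles. See [7, Section 5] for a recent survey.

To my knowledge, (2) has remained the best result for cliques. Neither inequality applies at $\gamma=\gamma_r$, where the only available lower bound was the general tower-type one. Fox and Wigderson also remarked that, somewhat surprisingly, their method bounds $\delta_r(\varepsilon;\gamma)$ in terms of $\delta_3$ but not in terms of $\delta_r$.

### New results

**Theorem 1.** For every $r\ge3$ there are $c,C>0$, depending only on $r$, such that the following hold.

**(a)** If $0<\varepsilon\le c$ and $0\le\alpha\le c$, then
$$
c\,\varepsilon(\varepsilon+\alpha)\le\delta_r(\varepsilon;\gamma_r+\alpha)\le C\,\varepsilon(\varepsilon+\alpha).
$$
In particular, $\delta_r(\varepsilon;\gamma_r)=\Theta_r(\varepsilon^2)$.

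**(b)** If $0<\varepsilon\le\alpha\le c$, then
$$
c\,\alpha^2\,\delta_3(c\varepsilon^2/\alpha^2)\le\delta_r(\varepsilon;\gamma_r-\alpha)\le C\,\alpha^2\,\delta_3(C\varepsilon/\alpha).
$$

Apply both parts with $\alpha=K\varepsilon$ for a constant $K$, and use monotonicity, the triangle removal lemma and (1). This shows that, for $\gamma=\gamma(\varepsilon)$ and $\varepsilon\to0$,
$$
\delta_r(\varepsilon;\gamma)=\Theta(\varepsilon^2)\quad\text{if and only if}\quad|\gamma-\gamma_r|=O(\varepsilon).
$$
Moreover, the dependence is super-polynomial at $\gamma=\gamma_r-\varepsilon^{\zeta}$ for every fixed $0<\zeta<1$. The bound (2) gives this only for $\zeta<1/2$.

The second theorem covers every fixed $\gamma<\gamma_r$. Define
$$
\gamma_{r,s}=1-\frac{2}{2r-s},\qquad\text{so that}\qquad \gamma_r=\gamma_{r,3}>\gamma_{r,4}>\dots>\gamma_{r,r}=1-\frac2r .
$$

**Theorem 2.** Let $3\le s\le r$. The following hold for all sufficiently small $\varepsilon>0$, with constants $c,C>0$ depending on $r$ and $\gamma$.

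**(a)** If $s<r$ and $\gamma_{r,s+1}<\gamma<\gamma_{r,s}$, or if $s=r$ and $0\le\gamma<\gamma_{r,r}$, then
$$
c\,\delta_s(c\varepsilon)\le\delta_r(\varepsilon;\gamma)\le\delta_s(C\varepsilon).
$$

**(b)** If $s<r$ and $\gamma=\gamma_{r,s+1}$, then
$$
\delta_s(\varepsilon^C)\le\delta_r(\varepsilon;\gamma)\le\delta_s(C\varepsilon).
$$

This explains the remark of Fox and Wigderson: for $\frac{r-3}{r-2}<\gamma<\gamma_r$, restricted $K_r$ removal is equivalent to triangle removal up to constants. The upper bound for $s=3$ is theirs, and the lower bound for $s=r$ is trivial.

Two gaps remain. In Theorems 1(b) and 2(b), the upper and lower bounds differ by a polynomial change in the argument of the unrestricted removal function.

The core of the paper is the following inequality, whose proof is elementary.

**Theorem 3.** If $a\ge0$ and $G$ is an $n$-vertex graph with $d_{\min}(G)\ge n/3-a$, then
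$$
\nu_3(G)\le 2400\,an+1300\sqrt{n\,\kappa_3(G)}.
$$

Sections 2–4 prove Theorem 3 and the case $r=3$ of Theorem 1. Section 5 passes to larger cliques and proves Theorem 2(a). Section 6 proves Theorem 2(b). Throughout, a vertex counts as one of its own non-neighbours.

## 2. Triangles at the threshold

Let $G$ have $n$ vertices and $d_{\min}(G)\ge n/3-a$, where $a\ge0$. Put $T=\kappa_3(G)$ and $m=\nu_3(G)$, and assume $m\ge1$. Fix a family $\mathcal P$ of $m$ edge-disjoint triangles.

For a triangle $t$, let $\lambda(t)$ be the sum of the codegrees of its three edges. Let $U_t$ be the set of vertices with no neighbour in $t$. Edge-disjointness and inclusion–exclusion give, respectively,
$$
\sum_{t\in\mathcal P}\lambda(t)\le3T,\qquad |U_t|\le n-3d_{\min}(G)+\lambda(t). \tag{3}
$$
Set
$$
h=1000\,T/m,\qquad b=3a+h.
$$

Given disjoint vertex sets $V_i$ $(i\in\mathbb Z_3)$, call $t$ *transversal* if it has one vertex $t_i$ in each $V_i$. For such a triangle, define
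$$
B_t=\{v:|N(v)\cap t|\ge2\}\ \cup\ \bigcup_i\big(N(t_i)\cap V_i\big),\qquad E_t=B_t\cup U_t .
$$
Note that $t\subseteq B_t$. The definitions give the following property.

> $(\ast)$ Every vertex of $V_i\setminus E_t$ has exactly one neighbour in $t$, and that neighbour is not in $V_i$.

**Lemma 4.** Suppose $a\le n/12$ and $h\le n$. There are disjoint sets $V_0,V_1,V_2$ and a family $\mathcal Q\subseteq\mathcal P$ of at least $m/100$ transversal triangles such that $|B_t|\le h$ and $|E_t|\le b$ for all $t\in\mathcal Q$.

*Proof.* By (3), the family $\mathcal P'=\{t\in\mathcal P:\lambda(t)\le6T/m\}$ has at least $m/2$ members. Each vertex of a triangle $t\in\mathcal P'$ has at least $n/4-6T/m\ge n/5$ *private* neighbours, meaning neighbours adjacent to neither of the other two vertices of $t$.

Choose vertices $u_0,u_1,u_2$ independently and uniformly, and let
$$
V_i=N(u_i)\setminus\bigcup_{j\ne i}N(u_j).
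$$
If the $u_i$ are private neighbours of the three vertices of $t$, in some order, then $t$ is transversal. So the expected number of transversal members of $\mathcal P'$ is at least $\frac6{125}\cdot\frac m2>\frac m{50}$.

For transversal $t\in\mathcal P'$, put $\mu(t)=\sum_i|N(t_i)\cap V_i|$. Each vertex lies in at most $n/2$ members of $\mathcal P$, so
$$
\sum_t\mu(t)\le n\sum_i e(G[V_i])\le n\sum_i e(G[N(u_i)]).
$$
The right side has expectation $9T$. Hence the expected number of transversal $t\in\mathcal P'$ with $\mu(t)>900T/m$ is at most $m/100$.

For some choice of the $u_i$, therefore, at least $m/100$ members of $\mathcal P'$ are transversal and have $\mu(t)\le900T/m$. For these, $|B_t|\le\lambda(t)+\mu(t)\le906T/m$, and (3) gives $|U_t|\le3a+6T/m$. ∎

Fix $V_0,V_1,V_2$ and $\mathcal Q$ as in Lemma 4. The next lemma is the main step.

**Lemma 5.** Let $Z\subseteq V_i$ for some $i$, and suppose every member of $\mathcal S\subseteq\mathcal Q$ meets $Z$. Then
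$$
|\mathcal S|\le8b|Z|+8hn.
$$

*Proof.* Suppose not, and call the other two classes $X$ and $Y$. Repeatedly discard all triangles through a vertex of $Z$ that lies in fewer than $8b$ remaining triangles, or through a vertex of $X$ that lies in fewer than $8h$. At most $8b|Z|+8hn$ triangles are discarded, so a nonempty family $\mathcal S'$ remains. Every vertex of $Z$ covered by $\mathcal S'$ lies in at least $8b$ of its triangles, and every covered vertex of $X$ lies in at least $8h$.

Fix a covered vertex $x\in X$. Independently for $j=1,2$, make two random choices:

- choose a uniform triangle $t^j=xy_jz_j\in\mathcal S'$ through $x$;
- then choose a uniform triangle $s^j=x_j'y_j'z_j\in\mathcal S'$ through $z_j$.

Here the letters $x,y,z$ indicate membership of $X,Y,Z$.

We use edge-disjointness to bound four probabilities. Conditional on $t^1,t^2,s^{3-j}$, each of $x_j'$ and $y_j'$ is uniform on a set of at least $8b$ vertices. Conditional on $t^2,s^2$, the vertex $z_1$ is uniform on a set of at least $8h$ vertices. Thus the events
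$$
y_1'\in E_{t^1}\cup E_{t^2}\cup E_{s^2},\qquad
y_2'\in E_{t^1}\cup E_{t^2},\qquad
x_2'\in E_{s^1},\qquad
z_1\in B_{s^2}
$$
have probabilities at most $\frac38,\frac28,\frac18,\frac18$. Fix an outcome in which none occurs, and apply $(\ast)$ repeatedly.

1. Since $y_1'\sim z_1$ and $y_1'\notin E_{t^1}$, we have $y_1'\not\sim x$.
2. Since $y_1'\notin E_{t^2}$, it follows that $y_1'\sim z_2$. In the same way, $y_2'\sim z_1$.
3. Since $y_1'\sim z_2$ and $y_1'\notin E_{s^2}$, we have $y_1'\not\sim x_2'$.
4. Since $x_2'\notin E_{s^1}$, it follows that $x_2'\sim z_1$.

So $z_1$ is adjacent to both $x_2'$ and $y_2'$. This means $z_1\in B_{s^2}$, a contradiction. ∎

*Proof of Theorem 3.* We may assume $m\ge1$. We claim that
$$
m\le2400\,an+1600\,hn.
$$
This is trivial if $a>n/12$ or $h>n$, since $m\le n^2$. Otherwise Lemmas 4 and 5 give $m/100\le8bn+8hn=24an+16hn$, as claimed.

Substituting the value of $h$ gives $m^2\le2400\,anm+1.6\cdot10^6\,nT$. Hence $m\le2400\,an+1300\sqrt{nT}$. ∎

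Now suppose $d_{\min}(G)\ge(\frac13+\alpha)n$ with $\alpha\ge0$, and $\tau_3(G)>\varepsilon n^2$. Then $m>\varepsilon n^2/3$. Theorem 3 with $a=0$ gives $T\ge\varepsilon^2n^3/3900^2$. Also, (3) gives $\lambda(t)\ge3\alpha n$ for every $t$, so $T\ge\alpha nm\ge\alpha\varepsilon n^3/3$, as in [5]. Together these prove the lower bound of Theorem 1(a) for $r=3$.

## 3. Constructions

As in [5], we use the tensor product $F_0\times K_s$. Its vertex set is $V(F_0)\times[s]$, and $(u,i)\sim(v,j)$ when $u\sim v$ and $i\ne j$. It is $s$-partite with parts of size $|V(F_0)|$, and
$$
\kappa_s(F_0\times K_s)=s!\,\kappa_s(F_0),\qquad \tau_s(F_0\times K_s)\ge\tau_s(F_0). \tag{4}
$$
The inequality holds because an edge set meeting every $K_s$ of the product projects to an edge set meeting every $K_s$ of $F_0$.

**Proposition 6.** Let $0<\varepsilon\le\frac1{100}$ and $0\le\alpha\le\frac1{100}$.

**(a)** $\delta_3(\varepsilon;\frac13+\alpha)\le50\,\varepsilon(\varepsilon+\alpha)$.

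**(b)** If $\alpha>0$, then $\delta_3(\varepsilon;\frac13-\alpha)\le(\alpha^2+50\varepsilon^2)\,\delta_3(36\varepsilon/\alpha)$.

*Proof.* For $k\ge2$, take the Andrásfai graph on $\mathbb Z_{3k-1}$, in which $i\sim j$ when $j-i\in\{k,\dots,2k-1\}$. It is $k$-regular. It is triangle-free because $[3k,6k-3]$ contains no multiple of $3k-1$.

The non-adjacent vertices $i$ and $i+k-1$ have exactly one common neighbour, namely $i+2k-1$. Add the matching consisting of the pairs $\{i,i+k-1\}$ for $0\le i\le k-2$. The triangles of the resulting graph are exactly the $k-1$ vertex-disjoint triples
$$
(i,\ i+k-1,\ i+2k-1),\qquad 0\le i\le k-2.
$$

Let $F$ be a tripartite graph with parts $F_1,F_2,F_3$ of size $N$. Replace each vertex of $\mathbb Z_{3k-1}$ by an independent set of size $N$. On each triple above, place a copy of $F$ with its parts in the listed order. Replace every other edge by a complete bipartite graph. The resulting graph $G$ satisfies
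$$
n=(3k-1)N,\qquad \kappa_3(G)=(k-1)\kappa_3(F),\qquad \tau_3(G)=(k-1)\tau_3(F).
$$
Its minimum degree is at least $(k-2)N$. It is at least $kN$ if $F_3$ is completely joined to $F_1\cup F_2$. We will also use $\frac{k-1}{(3k-1)^2}\ge\frac1{18k}$.

**(a)** Take $k=\lfloor1/(25(\varepsilon+\alpha))\rfloor\ge2$. Join $F_3$ completely to $F_1\cup F_2$, and put $e\le N^2$ edges between $F_1$ and $F_2$. Then
$$
d_{\min}(G)/n\ge\tfrac13+\tfrac1{9k-3}\ge\tfrac13+\alpha.
$$
Clearly $\kappa_3(F)=eN$. Also $\tau_3(F)=e$: identify each part with $\mathbb Z_N$ and extend each edge $xy$ between $F_1$ and $F_2$ by $x+y\in F_3$, which gives $e$ edge-disjoint triangles.

Since $1/(18k)>\varepsilon$, we can choose $N$ and $e$ so that $\varepsilon<\tau_3(G)/n^2\le2\varepsilon$. Then
$$
\frac{\kappa_3(G)}{n^3}=\frac{\tau_3(G)}{(3k-1)n^2}\le\frac{2\varepsilon}{k+1}\le50\,\varepsilon(\varepsilon+\alpha).
$$

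**(b)** Take $k=\lceil1/\alpha\rceil\le2/\alpha$. Then $d_{\min}(G)/n\ge\frac13-\frac5{9k-3}\ge\frac13-\alpha$. Let $F=F_0\times K_3$, where $F_0$ is any graph, on $N$ vertices say, with $\tau_3(F_0)>(36\varepsilon/\alpha)N^2$. By (4),
$$
\frac{\tau_3(G)}{n^2}>\frac{36\varepsilon}{18k\alpha}\ge\varepsilon,\qquad
\frac{\kappa_3(G)}{n^3}=\frac{6(k-1)}{(3k-1)^3}\cdot\frac{\kappa_3(F_0)}{N^3}\le\alpha^2\,\frac{\kappa_3(F_0)}{N^3}.
$$
Take the infimum over $F_0$. If no such $F_0$ exists, then $\delta_3(36\varepsilon/\alpha)=1$, and the claim follows from $\delta_3(\varepsilon;\frac13)\le50\varepsilon^2$. ∎

## 4. Triangles just below the threshold

The last construction uses about $1/\alpha$ disjoint copies of a hard instance of triangle removal. We now show that a similar decomposition into disjoint pieces always exists when there are few triangles.

**Proposition 7.** There is an absolute constant $c>0$ such that, for $0<\varepsilon\le\alpha\le\frac1{12}$,
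$$
\delta_3(\varepsilon;\tfrac13-\alpha)\ge c\,\alpha^2\,\delta_3(c\varepsilon^2/\alpha^2).
$$

*Proof.* Let $G$ satisfy $d_{\min}(G)\ge(\frac13-\alpha)n$ and $\tau_3(G)>\varepsilon n^2$. Use the notation of Section 2 with $a=\alpha n$, so that $m>\varepsilon n^2/3$. Put $\theta=\varepsilon/\alpha\le1$.

For $c\le1/100$, Proposition 6(a) gives $\delta_3(c\theta^2)\le\theta^2$. So we are done if $T\ge10^{-8}\varepsilon^2n^3$. Assume otherwise. Then $h<3\cdot10^{-5}\varepsilon n$, and consequently
$$
48hn\le m/200,\qquad 3a\le b\le4a.
$$
Take $V_0,V_1,V_2$ and $\mathcal Q$ from Lemma 4.

**Step 1: bounding degrees.** Fix $i$. Let $Z$ be the set of vertices of $V_i$ lying in more than $16b$ members of $\mathcal Q$, and let $\mathcal S$ be the members of $\mathcal Q$ that meet $Z$. By Lemma 5,
$$
|\mathcal S|\le8b|Z|+8hn\le|\mathcal S|/2+8hn,
$$
so $|\mathcal S|\le16hn$. Discard these triangles for all three values of $i$. This leaves a family $\mathcal R$ of at least $m/200$ triangles, with each vertex in at most $16b$ of them.

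Say that $s,t\in\mathcal R$ *conflict* if $s\cap E_t\ne\emptyset$ or $t\cap E_s\ne\emptyset$. Every triangle conflicts with itself. There are at most $32b^2|\mathcal R|$ ordered conflicting pairs. Put $D=64b^2$, and note that $D\ge1$ since $T\ge m$. By Markov's inequality, there is $\mathcal R'\subseteq\mathcal R$ with $|\mathcal R'|\ge m/400$ in which each triangle conflicts with at most $D$ triangles.

Suppose $|\mathcal R'|<D$. Then $\varepsilon/1200<1024\alpha^2$, so $\varepsilon\ge c\theta^2$ for small $c$. Thus $T\ge\delta_3(c\theta^2)n^3$, and we are done. Assume from now on that $|\mathcal R'|\ge D$.

**Step 2: an orientation.** If $s$ and $t$ do not conflict, then by $(\ast)$ the edges between them form a perfect matching in which no edge lies inside a class $V_i$. The only fixed-point-free permutations of $\mathbb Z_3$ are the two rotations. Write $s\to t$ if $s_i\sim t_{i+1}$ for all $i$. Then exactly one of $s\to t$ and $t\to s$ holds.

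If $t$ and $t'$ do not conflict with $s$, and $t'\to s\to t$, then $t$ and $t'$ are vertex-disjoint. Indeed, a common vertex $t_i=t_i'$ would be adjacent to both $s_{i-1}$ and $s_{i+1}$, and so would lie in $E_s$.

**Step 3: splitting.** Every tournament on $N$ vertices has a vertex whose in-degree and out-degree are both at least $(N-2)/4$. To see this, suppose $p\ge1$ vertices have out-degree less than $(N-2)/4$. Their subtournament has average out-degree $(p-1)/2$, so $p<N/2$. The same holds for in-degrees, so some vertex is in neither set.

Let $\mathcal S\subseteq\mathcal R'$ have $N>10D$ members. Extend the orientation from Step 2 arbitrarily to a tournament on $\mathcal S$, and choose such a vertex $s$. Discard the at most $D$ triangles that conflict with $s$. As in quicksort, split the rest into $\{t:s\to t\}$ and $\{t:t\to s\}$. By Step 2, these two families cover disjoint vertex sets. Each has at least $(N-2)/4-D\ge D$ members.

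Starting from $\mathcal R'$, split in this way for as long as possible. We obtain $k$ families covering disjoint vertex sets $W_1,\dots,W_k$, whose sizes satisfy $D\le m_j\le10D$. There were $k-1$ splits, so at most $(k-1)D\le\sum_jm_j$ triangles were discarded. Therefore
$$
\sum_jm_j\ge m/800>2dn,\qquad\text{where } d=\varepsilon n/4800.
$$

**Step 4: counting in each piece.** Let $J=\{j:m_j\ge d|W_j|\}$. The indices outside $J$ contribute at most $dn$ to the sum above, so $\sum_{j\in J}m_j\ge dn$.

For $j\in J$, add isolated vertices to $G[W_j]$ until it has $n_j=\lfloor m_j/d\rfloor\ge|W_j|$ vertices. This graph contains $m_j$ edge-disjoint triangles, and
$$
\frac{m_j}{n_j^2}\ge\frac{d^2}{m_j}\ge\frac{d^2}{10D}>c\theta^2
$$
for a small absolute constant $c$. Hence $\kappa_3(G[W_j])\ge\delta_3(c\theta^2)\,n_j^3$.

Finally, $n_j\ge m_j/(2d)\ge D/(2d)\ge a$, and $\sum_{j\in J}n_j\ge n/2$. Summing over $J$ gives
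$$
T\ge\delta_3(c\theta^2)\,a^2n/2=\tfrac12\alpha^2\delta_3(c\theta^2)\,n^3. \qquad ∎
$$

## 5. Changing the size of the clique

For $w\ge1$, put $\Phi_r(\varepsilon,w)=\delta_r(\varepsilon;1-1/w)$. The degree condition now says that every vertex has at most $n/w$ non-neighbours. The next lemma adapts the join construction and the averaging argument of [5].

**Lemma 8.** Let $r\ge4$ and $w\ge2$.

**(i)** $\Phi_r(\varepsilon,w)\le\Phi_{r-1}(4wr^2\varepsilon,\,w-1)$.

**(ii)** Let $\rho,\eta>0$ and $d_{\min}(G)\ge(1-1/w)n$. Suppose $G$ contains more than $\eta n^2$ edge-disjoint copies $K$ of $K_r$, for each of which at least $\rho n$ vertices have at least $r-1$ neighbours in $K$. Then
$$
\kappa_r(G)\ge\frac{\rho}{r2^r}\,\Phi_{r-1}(\rho\eta/2,\,w-1)\,n^r.
$$

**(iii)** If $\rho=1-\frac r{2w}>0$, then
$$
\Phi_r(\varepsilon,w)\ge\frac{\rho}{r2^r}\,\Phi_{r-1}\Big(\frac{\rho\varepsilon}{2r^2},\,w-1\Big).
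$$

*Proof.* **(i)** Let $G_0$ be any graph in the infimum defining the right side, with $n_0$ vertices. Put $\ell=\lfloor n_0/(w-1)\rfloor$. Each vertex of $G_0$ has at most $\ell$ non-neighbours. In particular $\ell\ge1$, so $n_0/(2w)\le\ell\le n_0$.

Let $G$ be the join of $G_0$ with an independent set of size $\ell$. Its order $n$ satisfies $w\ell\le n\le2n_0$, and every vertex has at most $\ell\le n/w$ non-neighbours. Every $K_r$ in $G$ contains a $K_{r-1}$ of $G_0$, so
$$
\kappa_r(G)/n^r\le\kappa_{r-1}(G_0)/n_0^{r-1}.
$$

Take $\nu_{r-1}(G_0)$ edge-disjoint copies of $K_{r-1}$ in $G_0$, and extend each by each new vertex. This gives $\ell\,\nu_{r-1}(G_0)$ copies of $K_r$, with every edge in at most $n_0$ of them. Hence
$$
\tau_r(G)\ge\frac{\nu_{r-1}(G_0)}{2w}\ge\frac{\tau_{r-1}(G_0)}{wr^2}>4\varepsilon n_0^2\ge\varepsilon n^2.
$$

**(ii)** Let $M$ be the number of given cliques, and let $M_v$ count those with at least $r-1$ vertices in $N(v)$. Then $M_v\le M$ and $\sum_vM_v\ge\rho nM$. So at least $\rho n/2$ vertices $v$ have $M_v\ge\rho M/2$.

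For such a vertex, $G_v=G[N(v)]$ has $n_v\ge(1-1/w)n\ge n/2$ vertices. Each of them has at most $n/w\le n_v/(w-1)$ non-neighbours. Also $\tau_{r-1}(G_v)\ge M_v>\rho\eta n_v^2/2$. Thus
$$
\kappa_{r-1}(G_v)\ge\Phi_{r-1}(\rho\eta/2,w-1)\,(n/2)^{r-1}.
$$
Now use $r\kappa_r(G)=\sum_v\kappa_{r-1}(G_v)$.

**(iii)** Suppose $d_{\min}(G)\ge(1-1/w)n$ and $\tau_r(G)>\varepsilon n^2$. For any copy of $K_r$, at most $rn/(2w)$ vertices have two or more non-neighbours in it. So (ii) applies with $\eta=\varepsilon/r^2$. ∎

*Proof of Theorem 1.* Let $\gamma=\gamma_r+\sigma$ and $w=1/(1-\gamma)$. The value $\sigma=0$ corresponds to $w=r-\frac32$. Take $|\sigma|$ small enough that $|w-(r-\frac32)|\le\frac14$.

Put $w_j=w-(r-j)$. For $4\le j\le r$ we have $2\le w_j\le r$ and $1-j/(2w_j)\ge\frac19$. Applying Lemma 8(i) and (iii) for $j=r,\dots,4$ gives
$$
c_1\,\delta_3(c_1\varepsilon;\tfrac13+\sigma')\le\delta_r(\varepsilon;\gamma_r+\sigma)\le\delta_3(C_1\varepsilon;\tfrac13+\sigma').
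$$
Here $0<c_1\le1\le C_1$ depend only on $r$, and $\frac13+\sigma'=1-1/w_3$. A direct calculation gives
$$
\sigma'=\frac{w\,(r-\frac32)}{\frac32\,w_3}\,\sigma,
$$
and the factor multiplying $\sigma$ lies in $[1,r^2]$.

Part (a) now follows from the end of Section 2 and Proposition 6(a). Part (b) follows from Propositions 7 and 6(b). ∎

*Proof of Theorem 2(a) and of the upper bound in Theorem 2(b).* Again put $w=1/(1-\gamma)$ and $w_j=w-(r-j)$. The value $\gamma=\gamma_{r,s}$ corresponds to $w=r-s/2$.

**Lower bound.** This is trivial if $s=r$. If $s<r$ and $\gamma>\gamma_{r,s+1}$, then $w_j>j-\frac{s+1}2\ge\frac j2$ for $s+1\le j\le r$. Repeated use of Lemma 8(iii) gives
$$
\delta_r(\varepsilon;\gamma)\ge c\,\Phi_s(c\varepsilon,w_s)\ge c\,\delta_s(c\varepsilon).
$$

**Upper bound.** We use only $\gamma<\gamma_{r,s}$. By monotonicity we may increase $\gamma$ so that $1\le w_s<s/2$. By Lemma 8(i), it then suffices to prove $\Phi_s(\varepsilon,w_s)\le\delta_s(C\varepsilon)$. The following construction extends the one for $s=3$ in [5].

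Choose a positive integer $L$ with $\frac{2L+s}{s(L+1)}\le\frac1{w_s}$. Given an $N$-vertex graph $F_0$, let $V_i$ $(i\in\mathbb Z_s)$ be the parts of $F_0\times K_s$. Add independent sets $U_i$ $(i\in\mathbb Z_s)$ of size $LN$, with the following edges:

- join $U_i$ completely to $V_j$ whenever $j\notin\{i,i+1\}$;
- join $U_i$ completely to $U_j$ whenever $i\ne j$ and $\{i,j\}\ne\{0,1\}$.

The resulting graph $G$ has $n=s(L+1)N$ vertices. Each has at most $(2L+s)N\le n/w_s$ non-neighbours.

A copy of $K_s$ uses $s$ of the $2s$ sets, no two of them consecutive in the cyclic order $V_0,U_0,V_1,U_1,\dots,V_{s-1},U_{s-1}$. So it uses all the $V_i$ or all the $U_i$. The latter is impossible, since there are no edges between $U_0$ and $U_1$. By (4),
$$
\frac{\kappa_s(G)}{n^s}\le\frac{\kappa_s(F_0)}{N^s},\qquad\frac{\tau_s(G)}{n^2}\ge\frac1{s^2(L+1)^2}\cdot\frac{\tau_s(F_0)}{N^2}.
$$
This proves the required bound with $C=s^2(L+1)^2$. ∎

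## 6. The remaining critical values

We use two standard facts.

- **Sauer–Shelah lemma** [10, 11]. If a subset of $\{\pm1\}^\ell$ has more than $\sum_{i<k}\binom\ell i$ elements, then its restriction to some $k$ coordinates is all of $\{\pm1\}^k$.
- **Chernoff bound.** For $u\in\{\pm1\}^k$ and $t>0$, at most $2^ke^{-t^2/(2k)}$ vectors $v\in\{\pm1\}^k$ satisfy $\langle u,v\rangle\le-t$.

The sampling step below follows Dudley's packing argument [3]. The partition by similar neighbourhoods comes from the regularity lemmas for graphs of bounded VC-dimension [2, 8].

**Proposition 9.** For every $q\ge4$ there are $c,C>0$ such that, for small $\varepsilon$,
$$
\delta_q(\varepsilon;1-2/q)\ge\min\Big\{c\varepsilon^2\,\delta_{q-1}(c\varepsilon^3),\ \exp\big(-C\log^2(1/\varepsilon)\big)\Big\}.
$$

*Proof.* Let $d_{\min}(G)\ge(1-2/q)n$ and $\tau_q(G)>\varepsilon n^2$. Put $\eta=\varepsilon/(4q^2)$ and fix more than $4\eta n^2$ edge-disjoint copies of $K_q$. For such a copy $K$, let $f_K(v)=|K\setminus N(v)|$. The degree condition gives $\sum_vf_K(v)\le2n$.

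Call $K$ *heavy* if at least $\eta^2n$ vertices have $f_K(v)\le1$, and *light* otherwise. If more than $2\eta n^2$ of the copies are heavy, then Lemma 8(ii), with $w=q/2$ and $\rho=\eta^2$, gives the first bound in the minimum. So assume that more than $2\eta n^2$ are light.

Since $\sum_v(f_K(v)-2)\le0$, the vertices with $f_K\ge3$ are at most twice as numerous as those with $f_K\le1$. Thus every light $K$ satisfies
$$
|\{v:f_K(v)\ne2\}|\le3\eta^2n. \tag{5}
$$
Repeatedly discard the light cliques through any vertex that lies in fewer than $\eta n$ of those remaining. This leaves a family $\mathcal L$ with $|\mathcal L|>\eta n^2$. Every vertex of the set $S$ covered by $\mathcal L$ lies in at least $\eta n$ members of $\mathcal L$.

Define
$$
\xi=\eta/10,\qquad k=2\lceil2q^2\ln(1/\eta)\rceil,\qquad\ell=\lceil\eta^{-3/2}\rceil,\qquad p=2(\ell+1)^k,
$$
so that $\ln p=O_q(\log^2(1/\eta))$. Let $P\subseteq S$ be maximal subject to $|N(x)\triangle N(y)|>\xi n$ for all distinct $x,y\in P$.

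**Claim.** $|P|<p$.

Suppose instead that $P'\subseteq P$ has size $p$. Sample vertices $v_1,\dots,v_\ell$ independently and uniformly. For each vertex $x$, define $\phi(x)\in\{\pm1\}^\ell$ by setting $\phi(x)_i=1$ if and only if $x\sim v_i$. The probability that $\phi$ is not injective on $P'$ is at most $p^2e^{-\xi\ell}$.

Call $K\in\mathcal L$ *good* if $f_K(v_i)=2$ for all $i$. Call $x\in P'$ *good* if at least half the members of $\mathcal L$ through $x$ are good. By (5) and two applications of Markov's inequality, the probability that fewer than half the vertices of $P'$ are good is at most $12\eta^2\ell$.

Both probabilities tend to $0$ with $\eta$. We can therefore fix a sample for which the good vertices give at least $(\ell+1)^k>\sum_{i<k}\binom\ell i$ distinct vectors. By the Sauer–Shelah lemma, they realise all patterns on some $k$ coordinates. Let $\psi$ be the restriction of $\phi$ to those coordinates. Choose one good vertex for each pattern with coordinate sum zero, and call the resulting set $X$. Then $|X|=\binom k{k/2}\ge2^k/(k+1)$.

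Every good $K$ satisfies $\sum_{y\in K}\psi(y)=(q-4)(1,\dots,1)$. So if $x\in X\cap K$, then
$$
\sum_{y\in K\setminus\{x\}}\langle\psi(x),\psi(y)\rangle=-k,
$$
and some $y\in K\setminus\{x\}$ has $\langle\psi(x),\psi(y)\rangle\le-k/q$. By edge-disjointness, different cliques through $x$ give different vertices $y$.

Count the pairs $(x,y)\in X\times V(G)$ with $\langle\psi(x),\psi(y)\rangle\le-k/q$, using the Chernoff bound for each fixed $y$. We get
$$
\frac{2^k}{k+1}\cdot\frac{\eta n}2\le n\,2^ke^{-k/(2q^2)}\le n\,2^k\eta^2.
$$
This is false for small $\eta$, which proves the claim.

By maximality of $P$, we can partition $S$ into fewer than $p$ classes so that $|N(x)\triangle N(y)|\le2\xi n$ whenever $x$ and $y$ are in the same class. Independently for each $x\in S$, choose $x'$ uniformly from the class of $x$. If $x\sim y$ but $x'\not\sim y'$, then
$$
y\in N(x)\triangle N(x')\qquad\text{or}\qquad x'\in N(y)\triangle N(y').
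$$
Sum the probabilities of these two events over ordered pairs of distinct $x,y\in S$. The first sum is at most $2\xi n^2$. So is the second, because $x'$ is independent of $y'$ and $\sum_x\Pr(x'=u)\le1$ for every vertex $u$.

The cliques of $\mathcal L$ are edge-disjoint, so
$$
\sum_{K\in\mathcal L}\Pr\big(\{x':x\in K\}\text{ is not a copy of }K_q\big)\le4\xi n^2.
$$
Hence at most $8\xi n^2$ members of $\mathcal L$ have failure probability at least $\frac12$. The classes of size less than $\xi n/p$ contain at most $\xi n$ vertices in total, so they meet at most $\xi n^2$ members of $\mathcal L$.

Since $|\mathcal L|>9\xi n^2$, some $K\in\mathcal L$ has failure probability less than $\frac12$ and meets only classes of size at least $\xi n/p$. Therefore
$$
\kappa_q(G)\ge\frac1{2\,q!}\Big(\frac{\xi n}p\Big)^q\ge\exp\big(-C\log^2(1/\varepsilon)\big)\,n^q. \qquad ∎
$$

*Proof of the lower bound in Theorem 2(b).* Put $q=s+1$. At $\gamma=\gamma_{r,q}$ we have $w_j=j-q/2>j/2$ for $q<j\le r$. Lemma 8(iii) and Proposition 9 give, with new constants,
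$$
\delta_r(\varepsilon;\gamma)\ge\min\Big\{c\varepsilon^2\delta_s(c\varepsilon^3),\ \exp\big(-C\log^2(1/\varepsilon)\big)\Big\}.
$$

Adding isolated vertices shows that $\delta_s(x/j^2)\le j^{-s}\delta_s(x)$ for small $x$ and every positive integer $j$. Taking $x=c\varepsilon^3$ and $j=\lceil1/\varepsilon\rceil$, we see that the first term is at least $\delta_s(\varepsilon^6)$ for small $\varepsilon$. By (1), the second term is at least $\delta_s(\varepsilon^{C'})$ for a sufficiently large constant $C'\ge6$. Hence $\delta_r(\varepsilon;\gamma)\ge\delta_s(\varepsilon^{C'})$. ∎
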